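\documentclass[11pt,a4paper]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{definition}[theorem]{Definition}
\def\on{\operatorname}
\newcommand{\D}{\mathcal{D}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Dp}{\D^{\on{perf}}}
\newcommand{\Df}{\D^{\on{fin}}}
\newcommand{\RH}{\on{RHom}}
\newcommand{\GS}{\mathscr{G}}
\newcommand{\GT}{\mathscr{G}_\Delta}
\newcommand{\bG}{{\bf G}}
\newcommand{\bL}{{\bf L}}
\newcommand{\bS}{{\bf S}}

\title{The categories of higher Teichm\"uller theory are Fukaya categories of ADE fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
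\maketitle

\begin{abstract}
Christ attaches a relative $3$-Calabi--Yau category to an unpunctured marked surface and a Dynkin quiver, and expects it to be a partially wrapped Fukaya category. We prove this in all types $A$, $D$, $E$, for an explicit Lefschetz fibration over the surface whose fibre is the Milnor fibre of the Kleinian singularity.

We then determine the compact, wrapped and Rabinowitz Fukaya categories of the total space. The first is generated by matching spheres. The last is the cluster category of higher Teichm\"uller theory.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\bS$ be a triangulated marked surface with non-empty boundary and no punctures, and let $I$ be a Dynkin quiver. Building on the work of Keller--Liu on the triangle \cite{KL25}, Christ \cite{Chr25} glues a relative $3$-Calabi--Yau dg category $\GS$ from these data. He shows that its Higgs category is the topological Fukaya category $\on{Fuk}(\bS,\mathcal C_I)$ with coefficients in the $1$-cluster category $\mathcal C_I$.

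The construction is algebraic. At the end of \cite[Section 4]{Chr25}, it is predicted that $\GS$ computes the partially wrapped Fukaya category of a threefold fibred over $\bS$, and that the gluing is an instance of sectorial descent. We prove both predictions and describe the other Fukaya categories of this threefold.

Write $\GS^\circ$ for the absolute $3$-Calabi--Yau dg category obtained from $\GS$ by killing the boundary, and $F$ for the Milnor fibre of the Kleinian singularity of type $I$. All Fukaya categories are pretriangulated and idempotent complete, over a field $k$ of characteristic zero.

\begin{theorem}[Theorems \ref{thm:wrapped}, \ref{thm:compact} and \ref{thm:rab}]\label{thm:main}
There is a graded Weinstein sector $X$ of real dimension $6$, which is a Lefschetz fibration over $\bS$ with fibre $F$, with the following properties. Let $\bar X$ be the Weinstein manifold obtained by forgetting the stops.
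\begin{enumerate}[i)]
\item There are equivalences $\W(X)\simeq\Dp(\GS)$ and $\W(\bar X)\simeq \Dp(\GS^\circ)$. The first comes from an identification of Christ's perverse schober with the descent diagram of $X$.
\item The compact Fukaya category $\mathcal F(\bar X)$ is equivalent to $\Df(\GS^\circ)$. It is generated by Lagrangian $3$-spheres, one for each non-frozen vertex of the quiver of $\GS$.
\item The Rabinowitz Fukaya category $\mathcal{RW}(\bar X)$ is equivalent to the cluster category of $\GS^\circ$, and hence to the stable category of the Frobenius exact category $\on{Fuk}(\bS,\mathcal C_I)$.
\end{enumerate}
\end{theorem}

We compare this with earlier work in Section \ref{subsec:background}, outline the proof in Section \ref{subsec:outline}, and state its limits in Section \ref{subsec:scope}.

\subsection{Background on quiver threefolds}\label{subsec:background}

Smith \cite{Smi15} embedded the $3$-Calabi--Yau category of a triangulated surface into the Fukaya category of a threefold fibred in $A_1$ Milnor fibres. Goncharov \cite{Gon17} proposed a higher rank version, and quivers for all groups were constructed by Goncharov--Shen \cite{GS19}. In type $A$, potentials were studied by Abrikosov \cite{Abr18}, and Smith \cite{Smi21} computed the Floer algebra of a configuration of spheres. These results concern type $A$, and describe a subcategory of the compact Fukaya category.

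Theorem \ref{thm:main} includes types $D$ and $E$, describes the wrapped categories, and accounts for all closed exact Lagrangian branes. For plumbings along trees, the relation between cluster categories and Rabinowitz Fukaya categories is due to Bae--Jeong--Kim \cite{BJK}.

\subsection{A Lefschetz presentation of the schober}\label{subsec:outline}

The perverse schober of \cite{Chr25} has one singularity in each triangle. Its category of vanishing cycles is a relative Calabi--Yau completion of an Auslander algebra. The algebraic part of the proof splits this singularity into $N$ singularities of rank one, where $N$ is the number of positive roots.

\begin{theorem}[Theorem \ref{thm:schober}]
Christ's schober is the pushforward of a schober whose only singularities are $N$ spherical objects in each triangle. These objects are simple modules over the derived preprojective algebra, listed along a reduced expression of the longest element $w_0$.
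\end{theorem}

The monodromy around the singularities of a triangle is thus the Garside element of the braid group. After the splitting, each local functor is determined by a dimension vector. The comparison with Floer theory therefore needs only counts of intersection points, and no holomorphic polygon has to be computed.

Describing Fukaya--Seidel categories by schobers is an idea of Kapranov--Schechtman \cite{KS14}, developed in \cite{Chr22,Chr23}. The first exceptional collection that we use is modelled on the standard modules of Geiss--Leclerc--Schr\"oer \cite{GLS11}.

\subsection{Scope}\label{subsec:scope}

We do not treat punctures or closed surfaces. Our threefolds are exact and are defined as abstract Lefschetz fibrations; we do not compare them with the non-exact algebraic threefolds of \cite{Smi21}. The spheres in ii) generate the compact Fukaya category, but those crossing an edge of the triangulation are not claimed to be simple modules. We prove no new statement about the cluster algebras themselves.

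\section{Preliminaries}

\subsection{Conventions}

Gradings are cohomological. For a dg category $C$, we write $\D(C)$ for its derived $\infty$-category, $\Dp(C)$ for the compact objects, and $\Df(C)$ for the modules that take finite dimensional cohomology on each object. If $C$ is smooth and has a finite set of generators, then $\Df(C)\subset\Dp(C)$. The Ind-completion of a colimit of small stable categories is the limit of the Ind-completions along the restriction functors.

Let $\Pi=\Pi_2(I)$ be the derived preprojective algebra and put $\N=\D(\Pi)$. Let $P_i$ and $S_i$ be its projective and simple modules. Since $\Pi$ is connective, a dg module with one-dimensional total cohomology is a shift of some $S_i$.

For a finite dimensional $H^0(\Pi)$-module $M$, the complex $\RH(S_i,M)$ is
\begin{equation}\label{eq:koszul}
M_i\longrightarrow \bigoplus_{j\sim i}M_j\longrightarrow M_i
\end{equation}
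in degrees $0,1,2$. The object $S_i$ is $2$-spherical. Its twist
\[
T_i(Y)=\on{cof}\big(\RH(S_i,Y)\otimes S_i\to Y\big)
\]
is an autoequivalence with $T_i(S_i)\simeq S_i[-1]$.

A representation of any orientation of the Dynkin diagram is a $\Pi$-module, the remaining arrows acting by zero. The involution $\sigma$ of $\Pi$ from \cite{Chr25} sends $S_i$ to $S_{i^*}$, where $\alpha_{i^*}=-w_0(\alpha_i)$.

A sequence $(E_1,\dots,E_N)$ of compact objects is an \emph{exceptional collection} if $\RH(E_a,E_a)\simeq k$ and $\RH(E_b,E_a)\simeq0$ for $a<b$. It is \emph{full} if it generates. The left mutation of $Y$ across $E$ is $L_EY=\on{cof}(\RH(E,Y)\otimes E\to Y)$.

\subsection{The higher Teichm\"uller schober}\label{subsec:christ}

We recall what we use from \cite[Sections 4--6]{Chr25} and \cite{KL25}.

Let $A$ be the Auslander category of $I$, whose objects are the indecomposable $kI$-modules. It contains $kI$ as the subcategory of projectives. Let $B$ be the relative $3$-Calabi--Yau completion of this inclusion \cite{Yeu16}. Thus $B$ is the tensor category $T_A(\Omega)$, where
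\[
\Omega=\mathcal K^\vee[2],\qquad \mathcal K=\on{cof}(A\otimes^L_{kI}A\to A),
\]
and $(-)^\vee$ is the bimodule dual. There is a dg functor $\Pi\to B$ which preserves the tensor degree. Put $\V=\D(B)$, and let $g\colon\V\to\N$ be restriction.

\begin{enumerate}[(C1)]
\item The dg category $B$ is smooth, and its cohomology is finite dimensional \cite[Example 8.19]{Wu23}. The relative Calabi--Yau structure gives, for $Y,Y'\in\Df(B)$, a fibre sequence \cite{BD19}
\[
\RH_B(Y,Y')\xrightarrow{\ g\ }\RH_\Pi(gY,gY')\longrightarrow\RH_B(Y',Y)^*[-2].
\]

\item The category $\D(\GT)$ of the triangle has three functors $R_1,R_2,R_3$ to $\N$, in counterclockwise order, with $R_2$ at the distinguished side. It is equivalent to the category of diagrams
\[
(Y\in\V,\quad gY\to Z_1\to Z_2),
\]
and, up to shifts, $(R_1,R_2,R_3)\simeq(\varrho_1,\sigma\varrho_2,\varrho_3)$, where
\[
\varrho_1=Z_2,\qquad\varrho_2=\on{cof}(Z_1\to Z_2),\qquad\varrho_3=\on{cof}(gY\to Z_1).
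\]

\item Let $\bG$ be the trivalent ribbon graph dual to the triangulation. Choose a distinguished halfedge at each vertex and an orientation of each internal edge. The schober $\mathcal F_{\bG,I}$ has value $\D(\GT)$ at the vertices and $\N$ at the edges. Its functors are the $R_j$, composed with $\sigma$ at the head of each internal edge. Up to equivalence it does not depend on the choices, and its limit is $\D(\GS)$.

\item The dg category $\GS$ is smooth and connective, and $H^0(\GS)$ is Hom-finite. The simple $H^0(\GS)$-modules are one-dimensional and correspond to the vertices of the amalgamated quiver. These vertices are
\begin{itemize}
\item the pairs $(e,i)$, with $e$ an edge of $\bG$ and $i$ a vertex of $I$, and
\item the pairs $(v,M)$, with $v$ a vertex of $\bG$ and $M$ a non-projective indecomposable $kI$-module.
\end{itemize}
The frozen ones are the $(e,i)$ with $e$ external. The Higgs category of $\GS$ is equivalent to $\on{Fuk}(\bS,\mathcal C_I)$ as an exact $\infty$-category.
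\end{enumerate}

By definition, $\GS^\circ$ is the quotient of $\GS$ by the objects coming from the external edges. Hence $\D(\GS^\circ)\subset\D(\GS)$ consists of the global sections that vanish on these edges.

\subsection{Wrapped Fukaya categories}

We use Liouville sectors and their wrapped Fukaya categories in the sense of Ganatra--Pardon--Shende \cite{GPS20,GPS24}. The Milnor fibre $F$ is the plumbing of copies of $T^*S^2$ along the Dynkin diagram. Let $V_i\subset F$ be the core spheres and $K_i\subset F$ the cocores. Then $K_i$ meets $V_j$ transversely in one point if $i=j$, and is disjoint from it otherwise.

\begin{enumerate}[(W1)]
\item There is an equivalence $\W(F)\simeq\Dp(\Pi)$ with $K_i\mapsto P_i$. See \cite{EL17} for types $A$ and $D$, and \cite{LU21,LW} for type $E$.

\item (K\"unneth formula \cite{GPS24}.) For a Weinstein sector $Y$, taking products of Lagrangians gives an equivalence $\W(F)\otimes\W(Y)\simeq\W(F\times Y)$, natural for inclusions of sectors.

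\item (Descent \cite{GPS24}.) If Weinstein sectors are glued along boundary collars of the form $F\times T^*[0,1]$, then $\W$ of the result is the colimit of the categories of the pieces and the collars.

\item (Stop removal \cite{GPS24}.) Forgetting a mostly Legendrian stop is the quotient by its linking discs.

\item (Thimbles \cite{GPS24}.) For a Lefschetz fibration over a disc with Weinstein fibre, stopped at one fibre, the thimbles form a full exceptional collection. An isotopy that moves the end of a vanishing path positively towards the stop is a cofinal wrapping.
\end{enumerate}

\section{Exceptional collections for the triangle}

The goal of this section is a full exceptional collection in $\V$ that $g$ sends to simple modules.

Let $Q$ be the quiver whose representations are the $kI$-modules. Choose a reduced expression $w_0=s_{i_1}\cdots s_{i_N}$ adapted to $Q$. This means that $i_a$ is a sink of $Q_a$, where $Q_1=Q$ and $Q_{a+1}=s_{i_a}Q_a$. Let $M_a$ be the indecomposable representation of $Q$ with dimension vector $s_{i_1}\cdots s_{i_{a-1}}(\alpha_{i_a})$. These are all the indecomposables, and by \cite[Section 4]{Lus90}
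\begin{equation}\label{eq:order}
\on{Hom}(M_b,M_a)=0=\on{Ext}^1(M_a,M_b)\qquad\text{for }a<b.
\end{equation}

\subsection{Standard modules}

We regard $A$-modules as $B$-modules through the augmentation $B\to A$.

\begin{lemma}\label{lem:hom}
For $Y,Y'\in\Df(A)$ there is a fibre sequence
\[
\RH_B(Y,Y')\longrightarrow\RH_A(Y,Y')\longrightarrow \kappa(Y',Y)^*[-2],
\]
where $\kappa(Y',Y)=\on{fib}\big(\RH_A(Y',Y)\to\RH_{kI}(Y',Y)\big)$.
\end{lemma}

\begin{proof}
Since $B$ is a tensor category, there is a cofibre sequence $Y\otimes_A\Omega\otimes_AB\to Y\otimes_AB\to Y$. Applying $\RH_B(-,Y')$ gives the claim with third term $\RH_A(Y\otimes_A\Omega,Y')$. The bimodule $\mathcal K$ is perfect, so
\[
\RH_A(Y\otimes_A\mathcal K^\vee,Y')\simeq\RH_A(Y'\otimes_A\mathcal K,Y)^*.
\]
By the definition of $\mathcal K$, the right side is $\kappa(Y',Y)^*$.
\end{proof}

Let $h_a=\on{Hom}(-,M_a)$ be the representable $A$-module.

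\begin{proposition}\label{prop:standard}
The sequence $(h_1,\dots,h_N)$ is a full exceptional collection in $\V$, and $g(h_a)\simeq M_a$.
\end{proposition}

\begin{proof}
The restriction of $h_a$ to the projectives is $M_a$. Morphisms of positive tensor degree act by zero, so $g(h_a)\simeq M_a$ as a $\Pi$-module.

By the Yoneda lemma, $\RH_A(h_b,h_a)=\on{Hom}(M_b,M_a)$. As $kI$ is hereditary, it follows that $\kappa(h_b,h_a)\simeq\on{Ext}^1(M_b,M_a)[-2]$. Lemma \ref{lem:hom} thus gives a fibre sequence
\[
\RH_B(h_a,h_b)\longrightarrow\on{Hom}(M_a,M_b)\longrightarrow\on{Ext}^1(M_b,M_a)^*.
\]
For $a=b$ the first term is $k$. For $a>b$ it vanishes by \eqref{eq:order}. Each $h_a$ is compact, because $B$ is smooth.

By (C1), the filtration of $B$ by tensor degree is finite, and its subquotients are finite dimensional $A$-modules. Since $A$ has finite global dimension, these lie in the thick subcategory generated by the $h_a$. Hence the collection is full.
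\end{proof}

\subsection{Mutation to simple modules}

\begin{lemma}\label{lem:directed}
Let $Y,Y'\in\Df(B)$ with $\RH_B(Y',Y)\simeq0$. Then $g$ induces an equivalence $\RH_B(Y,Y')\simeq\RH_\Pi(gY,gY')$. If moreover $gY\simeq S_i$, then $g(L_YY')\simeq T_i(gY')$.
\end{lemma}

\begin{proof}
The first claim is the fibre sequence in (C1). The second follows from it and the formulas for $L_Y$ and $T_i$.
\end{proof}

The next lemma is the familiar relation between spherical twists and reflection functors. We include a proof in the form that we need.

\begin{lemma}\label{lem:reflection}
Let $i$ be a sink of an orientation $Q'$, and let $M\not\simeq S_i$ be an indecomposable representation of $Q'$. Then $T_i(M)$ is the indecomposable representation of $s_iQ'$ with dimension vector $s_i(\dim M)$.
\end{lemma}

\begin{proof}
There is an exact sequence $0\to M_i\otimes S_i\to M\to M^\circ\to0$, where $M^\circ$ vanishes at $i$. Put $C=\bigoplus_{j\sim i}M_j$. By \eqref{eq:koszul}, $\RH(S_i,M^\circ)\simeq C[-1]$. Therefore $U=T_i(M^\circ)$ is an extension
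\[
0\to M^\circ\to U\to C\otimes S_i\to0 .
\]
The arrows into $i$ act by zero on $U$, because $M^\circ$ is a submodule vanishing at $i$. So $U$ is a representation of $s_iQ'$.

Since $T_i(S_i)\simeq S_i[-1]$, the object $T_i(M)$ is the fibre of a map $U\to M_i\otimes S_i$. If this map were not surjective, there would be a non-zero morphism $T_i(M)\to S_i[-1]$, and so a non-zero morphism $M\to S_i$. This is impossible, as $S_i$ is a simple projective representation of $Q'$ and $M\not\simeq S_i$ is indecomposable.

Hence $T_i(M)$ is a subrepresentation of $U$ with dimension vector $s_i(\dim M)$. It is indecomposable because $T_i$ is an equivalence, and Gabriel's theorem concludes.
\end{proof}

Define $E_a=L_{h_1}\cdots L_{h_{a-1}}h_a$.

\begin{proposition}\label{prop:simple}
The sequence $(E_N,\dots,E_1)$ is a full exceptional collection in $\V$ with $g(E_a)\simeq S_{i_a}$. Furthermore, $\RH(h_b,E_a)$ is $k$ if $a=b$ and zero otherwise.
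\end{proposition}

\begin{proof}
The sequence is the dual collection of $(h_1,\dots,h_N)$, which gives fullness and the last assertion. It is obtained in $N$ steps. Before step $m$ the collection reads
\[
(h_m^{(m)},\dots,h_N^{(m)},E_{m-1},\dots,E_1),\qquad h_a^{(m)}=L_{h_1}\cdots L_{h_{m-1}}h_a .
\]
Step $m$ mutates $h^{(m)}_{m+1},\dots,h^{(m)}_N$ to the left across $h_m^{(m)}=E_m$.

We claim that $g(h_a^{(m)})$ is the indecomposable representation of $Q_m$ with dimension vector $s_{i_m}\cdots s_{i_{a-1}}(\alpha_{i_a})$. For $m=1$ this is Proposition \ref{prop:standard}. If it holds for $m$, then $g(E_m)\simeq S_{i_m}$. Lemma \ref{lem:directed} then gives $g(h_a^{(m+1)})\simeq T_{i_m}g(h_a^{(m)})$ for $a>m$. Lemma \ref{lem:reflection} proves the claim for $m+1$.
\end{proof}

Every $Y\in\V$ thus has a filtration with graded pieces $Y(a)\otimes E_a$, where $Y(a)=\RH(h_a,Y)$. We call the complexes $Y(a)$ the \emph{coordinates} of $Y$.

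For a non-projective indecomposable $M$, let $\Sigma_M\in\V$ be the simple module at $M$. Note that $g(\Sigma_M)\simeq0$.

\begin{lemma}\label{lem:interior}
Let $M=M_b$ be non-projective and write $\tau M=M_a$.
\begin{enumerate}[(1)]
\item The coordinates of $\Sigma_M$ at $a$ and $b$ are one-dimensional, and all others vanish.
\item We have $i_a=i_b$. Any $Y\in\V$ with $gY\simeq0$ and with coordinates as in (1) is a shift of $\Sigma_M$.
\end{enumerate}
\end{lemma}

\begin{proof}
We apply Lemma \ref{lem:hom} to the pair $(h_c,\Sigma_M)$. The complex $\RH_A(h_c,\Sigma_M)$ is $k$ for $c=b$ and zero otherwise. Since $\Sigma_M$ vanishes on the projectives, $\kappa(\Sigma_M,h_c)=\RH_A(\Sigma_M,h_c)$. Let $0\to\tau M\to M'\to M\to0$ be the Auslander--Reiten sequence. It gives a projective resolution of $\Sigma_M$, so $\kappa(\Sigma_M,h_c)$ is the complex
\[
\on{Hom}(M,M_c)\to\on{Hom}(M',M_c)\to\on{Hom}(\tau M,M_c).
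\]
Its cohomology is one-dimensional for $c=a$ and zero otherwise. This proves (1).

We have $a<b$ by \eqref{eq:order}. An object $Y$ with such coordinates is the fibre of a morphism $\phi\colon E_b[m]\to E_a[n]$. The condition $gY\simeq0$ says that $g\phi\colon S_{i_b}[m]\to S_{i_a}[n]$ is invertible. This forces $i_a=i_b$ and $m=n$. By Lemma \ref{lem:directed}, $\phi$ is determined by $g\phi$, so it is unique up to a non-zero scalar. This proves (2).
\end{proof}

\section{The Lefschetz presentation}

\subsection{Lefschetz schobers}

\begin{definition}\label{def:lefschetz}
A \emph{Lefschetz graph} is a ribbon graph, possibly with external edges, whose vertices are trivalent \emph{nodes} or univalent \emph{leaves}. Each leaf is labelled by a vertex of $I$.

A \emph{Lefschetz schober} on it is a diagram of the following form, in which each functor may be composed with a shift.
\begin{itemize}
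\item Each edge carries the category $\N$.
\item Each node carries $\on{Fun}(\Delta^1,\N)$. The functors to its edges are source, target and cofibre, in counterclockwise order.
\item A leaf with label $j$ carries $\D(k)$, with the functor $-\otimes S_j$ to its edge.
\end{itemize}
\end{definition}

By rotation of triangles, it does not matter up to shifts which edge of a node is called the source.

For a word $(j_1,\dots,j_n)$ we define a planar rooted tree, its \emph{comb}. For $n=1$ it is a leaf labelled $j_1$ with its edge as root. For $n>1$ it has a node whose edges are, counterclockwise, the root of the comb of $(j_1,\dots,j_{n-1})$, an edge to a leaf labelled $j_n$, and the new root.

\begin{lemma}\label{lem:comb}
The pair $(\V,g)$ is equivalent to the limit of a Lefschetz schober on the comb of $(i_N,\dots,i_1)$, together with evaluation at the root. The value of $Y\in\V$ at the leaf belonging to $i_a$ is a shift of the coordinate $Y(a)$.
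\end{lemma}

\begin{proof}
Let $\V_m\subset\V$ be the localizing subcategory generated by $E_N,\dots,E_m$. We prove the claim for $(\V_m,g)$ and the word $(i_N,\dots,i_m)$ by descending induction on $m$. For $m=N$ it is Proposition \ref{prop:simple}.

For $m<N$, let $\mathcal E\simeq\D(k)$ be generated by $E_m$. There are no morphisms from $\mathcal E$ to $\V_{m+1}$. Taking fibres therefore identifies $\V_m$ with the category of arrows $Y\to Z$, where $Y\in\V_{m+1}$ and $Z\in\mathcal E$.

For such $Y$ and $Z$, the map
\begin{equation}\label{eq:ff}
\RH(Y,Z)\longrightarrow\RH(gY,gZ)
\end{equation}
is an equivalence. For $Y=E_a$ and $Z=E_m$ this is Lemma \ref{lem:directed}. It extends to all $Z$ because $E_a$ and $gE_a$ are compact, and then to all $Y$ because $g$ preserves colimits.

Applying $g$ to the arrow gives a functor
\[
\V_m\longrightarrow\V_{m+1}\times_{\N}\on{Fun}(\Delta^1,\N)\times_{\N}\mathcal E .
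\]
By \eqref{eq:ff} it is fully faithful and essentially surjective. It identifies $g$ with the fibre of the arrow in $\N$. The right side is the limit over the comb with one more node and one more leaf, whose value is the coordinate at $m$ up to shift.
\end{proof}

\subsection{The global graph}

The involution $\sigma$ in (C2) and (C3) can be removed from all internal edges at once by a good choice of directions.

\begin{lemma}\label{lem:orientation}
The edges of $\bG$, including the external ones, can be oriented so that no vertex is a source or a sink.
\end{lemma}

\begin{proof}
Regard the ends of the external edges as univalent vertices, and join every vertex to one new vertex. All valencies are now even, so there is an Euler circuit. It enters each vertex of $\bG$ twice and leaves it twice. Hence one or two of the three original edges enter.
\end{proof}

\begin{construction}\label{constr:graph}
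Fix an orientation as in Lemma \ref{lem:orientation}. At each vertex $v$, one halfedge is directed differently from the other two. We make it the distinguished halfedge $e_2$, and number the halfedges $e_1,e_2,e_3$ counterclockwise. Put $\varepsilon_v=1$ if $e_1$ and $e_3$ point to $v$, and $\varepsilon_v=0$ otherwise.

Replace $v$ by the planar tree $\bL_v$ consisting of
\begin{itemize}
\item a node $u'$ with edges $f,e_1,e_2$ in counterclockwise order,
\item a node $u$ with edges $r,f,e_3$ in counterclockwise order, and
\item a comb with root $r$, whose word is $(i_N,\dots,i_1)$ if $\varepsilon_v=0$ and $(i_N^*,\dots,i_1^*)$ if $\varepsilon_v=1$.
\end{itemize}
The result is a Lefschetz graph $\bL\subset\bS$. Both words are reduced expressions of $w_0$.
\end{construction}

A diagram on $\bL$ is pushed forward to $\bG$ by taking the limit over each tree $\bL_v$.

\begin{theorem}\label{thm:schober}
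There is a Lefschetz schober $\mathcal L$ on $\bL$ whose pushforward to $\bG$ is equivalent to $\mathcal F_{\bG,I}$. In particular, $\lim\mathcal L\simeq\D(\GS)$.
\end{theorem}

\begin{proof}
Form $\mathcal F_{\bG,I}$ with the choices of Construction \ref{constr:graph}. We also compose with $\sigma$ at each external edge that points to its vertex, which gives an equivalent schober.

By (C2) and (C3), the functor at the halfedge $e_j$ of $v$ is then, up to shift, $\sigma^{\delta+t}\varrho_j$. Here $\delta=1$ exactly when $j=2$, and $t=1$ exactly when the edge points to $v$. By our choice of $e_2$, we have $\delta+t\equiv\varepsilon_v\pmod 2$ for all three halfedges.

Apply $\sigma^{\varepsilon_v}$ to $Z_1$ and $Z_2$ in (C2). The category at $v$ becomes the category of diagrams
\[
(Y\in\V,\quad\sigma^{\varepsilon_v}gY\to Z_1\to Z_2),
\]
and its three functors become $\varrho_1,\varrho_2,\varrho_3$ up to shifts.

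This category is the limit over $\bL_v$. The node $u'$ carries $Z_1\to Z_2$, with target $\varrho_1$ and cofibre $\varrho_2$. The node $u$ carries $\sigma^{\varepsilon_v}gY\to Z_1$, with cofibre $\varrho_3$. By Lemma \ref{lem:comb}, and since $\sigma(S_i)=S_{i^*}$, the comb carries $(\V,\sigma^{\varepsilon_v}g)$. We define $\mathcal L$ using the shifts that arise in these identifications.
\end{proof}

\section{The wrapped Fukaya categories}

\subsection{The threefold}

Let $Y_3$ be the two-dimensional Weinstein sector given by a disc with three stops. Let $X_j$ be the Weinstein sector of the Lefschetz fibration over a disc with fibre $F$ and the single vanishing cycle $V_j$, stopped at one fibre. The boundary of $F\times Y_3$ has three collars $F\times T^*[0,1]$, and that of $X_j$ has one.

\begin{definition}\label{def:X}
The sector $X$ is glued from a copy of $F\times Y_3$ for each node of $\bL$ and a copy of $X_j$ for each leaf with label $j$. The collars are identified along the internal edges of $\bL$ by the identity of $F$. We write $\bar X$ for the convex completion of $X$.
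\end{definition}

Thus $X$ is a Lefschetz fibration over $\bS$ with $N$ critical points in each triangle. It has one stop, a copy of the skeleton of $F$, for each external edge. Its monodromy along the graph is trivial. Its monodromy around the critical points of a triangle is the product of the Dehn twists along a reduced expression of $w_0$.

Each piece is simply connected and has vanishing first Chern class, so it has a grading that restricts to the one of $F$. On each collar, the identification of the two gradings can be changed by an arbitrary integer. This composes the corresponding functor with that shift.

For an edge $e$ of $\bL$, let $\gamma_e$ be a cotangent fibre in the factor $T^*[0,1]$ of its collar. By (W1) and (W2), the category of the collar is $\Dp(\Pi)$, with $P_i$ represented by $K_i\times\gamma_e$.

\subsection{The local pieces}

\begin{lemma}\label{lem:node}
There is an equivalence $\on{Ind}\W(F\times Y_3)\simeq\on{Fun}(\Delta^1,\N)$ under which the restrictions to the three collars are source, target and cofibre, up to shifts.
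\end{lemma}

\begin{proof}
The category $\W(Y_3)$ is the perfect derived category of the $A_2$ quiver. Its three indecomposables are the arcs around the stops, and they form an exact triangle. So the modules over $\W(Y_3)$ are arrows in $\D(k)$, and the three restrictions are the terms of their cofibre sequences. Now apply (W1) and (W2).
\end{proof}

The cyclic order of the three terms is fixed by the symplectic orientation of $Y_3$. We choose the sign of the symplectic form on the base so that it agrees with Definition \ref{def:lefschetz}.

\begin{lemma}\label{lem:leaf}
There is an equivalence $\on{Ind}\W(X_j)\simeq\D(k)$ under which restriction to the collar is $-\otimes S_j$, up to shift.
\end{lemma}

\begin{proof}
By (W5), $\W(X_j)\simeq\Dp(k)$, generated by the thimble $\Theta$. Let $\gamma$ be the arc of the collar, which goes around the stop. Choose the vanishing path disjoint from $\gamma$.

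Wrap $\Theta$ by moving the end of its path towards the stop. This is cofinal by (W5). Once the end has passed an endpoint of $\gamma$, the path crosses $\gamma$ exactly once. From then on, the intersection of the thimble with $K_i\times\gamma$ is $V_j\cap K_i$. Hence $\RH(\Theta,K_i\times\gamma)$ is one-dimensional for $i=j$ and zero otherwise.

It follows that $K_j\times\gamma$ is a shift of $\Theta$, and that $K_i\times\gamma\simeq0$ for $i\ne j$. The restriction of $\Theta$ to the collar is the $\Pi$-module whose value at $i$ is $\RH(K_i\times\gamma,\Theta)$. Its total cohomology is one-dimensional and sits at $j$, so it is a shift of $S_j$. A colimit preserving $k$-linear functor out of $\D(k)$ is determined by the image of $k$.
\end{proof}

\subsection{Descent}

\begin{theorem}\label{thm:wrapped}
There is a grading of $X$ for which the diagram of module categories of its pieces is equivalent to $\mathcal L$. For this grading,
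\[
\W(X)\simeq\Dp(\GS)\qquad\text{and}\qquad\W(\bar X)\simeq\Dp(\GS^\circ).
\]
Grouping the pieces by triangles gives a diagram equivalent to $\mathcal F_{\bG,I}$.
\end{theorem}

\begin{proof}
The exit path category of a graph has no composable pairs of non-identity arrows. A diagram on it is therefore determined by its categories and the equivalence classes of its functors. By Lemmas \ref{lem:node} and \ref{lem:leaf}, the diagram of the pieces is a Lefschetz schober on $\bL$. Choose the identifications of gradings so that its shifts agree with those of $\mathcal L$.

By (W3) and Theorem \ref{thm:schober}, we obtain $\on{Ind}\W(X)\simeq\lim\mathcal L\simeq\D(\GS)$, and we pass to compact objects. The same argument applies to the part of $X$ over each triangle, which proves the last assertion.

The linking discs of the stops are the Lagrangians $K_i\times\gamma_e$ with $e$ external. Up to shifts, they correspond to the boundary objects of $\GS$. By (W4), $\W(\bar X)$ is the quotient by them, which is $\Dp(\GS^\circ)$.
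\end{proof}

\section{Compact Lagrangians and the cluster category}

\subsection{Matching spheres generate}

The compact Fukaya category $\mathcal F(\bar X)$ is the thick subcategory of $\W(\bar X)$ generated by the closed exact Lagrangians equipped with a grading and a spin structure.

\begin{construction}
Let $c$ be an embedded path in $\bL$ between two distinct leaves with the same label $j$. Over each node on $c$, take the product of $V_j$ with an arc in $Y_3$ joining the two collars used by $c$. Over each end of $c$, take the Lagrangian core disc in $X_j$ that fills $V_j$. In the collars, all of these equal the product of $V_j$ with the zero section. They glue to the \emph{matching sphere} $L_c\cong S^3$.
\end{construction}

Being a $3$-sphere, $L_c$ is exact and admits a grading and a spin structure. We regard it as a global section of $\mathcal L$ by Theorem \ref{thm:wrapped}.

\begin{lemma}\label{lem:values}
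The value of $L_c$ on an edge $e$ of $\bL$ is a shift of $S_j$ if $e$ lies on $c$, and is zero otherwise.
\end{lemma}

\begin{proof}
The value is the $\Pi$-module $i\mapsto\RH(K_i\times\gamma_e,L_c)$. Since $L_c$ is compact, this is computed by ordinary Floer complexes. The two Lagrangians meet transversely in one point if $i=j$ and $e$ lies on $c$. Otherwise they are disjoint.
\end{proof}

\begin{theorem}\label{thm:compact}
The equivalence of Theorem \ref{thm:wrapped} restricts to $\mathcal F(\bar X)\simeq\Df(\GS^\circ)$. This category is generated by matching spheres, one for each non-frozen vertex of the quiver.
\end{theorem}

\begin{proof}
A closed Lagrangian has finite dimensional Floer cohomology with every object, so $\mathcal F(\bar X)\subset\Df(\GS^\circ)$. It is disjoint from small linking discs. Hence its modules over $\W(\bar X)$ and $\W(X)$ correspond under the inclusion $\D(\GS^\circ)\subset\D(\GS)$.

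Since $\GS$ is connective, $\Df(\GS^\circ)$ is generated by the simple modules at the non-frozen vertices listed in (C4). It remains to show that these lie in the thick subcategory generated by suitable matching spheres.

\emph{The vertices $(v,M)$.} Write $M=M_b$ and $\tau M=M_a$. By Lemma \ref{lem:interior}, the leaves of $\bL_v$ belonging to $i_a$ and $i_b$ have the same label. Let $c$ be the path in the comb joining them.

By Lemma \ref{lem:values}, $L_c$ vanishes on all edges off $c$, including the root of the comb. Evaluation on the edges is conservative at nodes and leaves. So $L_c$ is an object $Y\in\V$ at $v$ with $gY\simeq0$, extended by zero.

The value on the edge at a leaf is the value at the leaf tensored with a simple module. By Lemma \ref{lem:comb}, the coordinates of $Y$ are therefore one-dimensional at $a$ and $b$ and zero elsewhere. Lemma \ref{lem:interior} shows that $L_c$ is a shift of $\Sigma_M$, which is the simple module at $(v,M)$.

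\emph{The vertices $(e,j)$ with $e$ internal.} The ends $v,v'$ of $e$ are distinct, since a loop of $\bG$ would enclose a boundary component without marked points. Every letter occurs in a reduced expression of $w_0$. So both $\bL_v$ and $\bL_{v'}$ have a leaf labelled $j$. Let $c$ be the path in $\bL_v\cup e\cup\bL_{v'}$ joining two such leaves.

By Lemma \ref{lem:values}, $L_c$ has value a shift of $S_j$ on $e$, and vanishes on every other edge of $\bG$. Among the composition factors of its cohomology, the simple module at $(e,j)$ thus occurs exactly once. All other factors are at vertices of the form $(w,M)$.

The cohomological and composition filtrations build $L_c$ from shifts of these factors. Hence the simple module at $(e,j)$ lies in the thick subcategory generated by $L_c$ and the spheres found in the first case.
\end{proof}

\subsection{The Rabinowitz Fukaya category}

For a smooth dg algebra $C$, Efimov \cite{Efi17} defines the formal punctured neighbourhood of infinity $\widehat C_\infty$. It is generated by the images of the objects $Y\in\Dp(C)$, with morphism complexes
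\[
\RH_{C^e}\big(C,\on{cof}(Y^*\otimes Y'\to\on{Hom}_k(Y,Y'))\big).
\]
For a Weinstein manifold, Ganatra--Gao--Venkatesh \cite{GGV} prove that the Rabinowitz Fukaya category is the formal punctured neighbourhood of infinity of the wrapped Fukaya category. The following lemma is a version of the comparison used in \cite{BJK,GGV}.

\begin{lemma}\label{lem:efimov}
Let $C$ be smooth and connective, with $H^0(C)$ finite dimensional. Then $\Dp(C)/\Df(C)\to\widehat C_\infty$ is an equivalence after idempotent completion.
\end{lemma}

\begin{proof}
Each $H^n(C)$ is finite dimensional by \cite[Proposition 2.5]{KY16}. For perfect $Y$, the truncations $\tau^{\ge-n}Y$ thus lie in $\Df(C)$, and $Y^*\simeq\on{colim}_n(\tau^{\ge-n}Y)^*$. As $C$ is smooth, $\RH_{C^e}(C,-)$ preserves colimits. The morphism complex in $\widehat C_\infty$ is therefore
\[
\on{cof}\Big(\on{colim}_n\RH_C(\tau^{\ge-n}Y,Y')\to\RH_C(Y,Y')\Big)\simeq\on{colim}_n\RH_C(\tau^{<-n}Y,Y').
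\]
Every morphism from $Y$ to an object of $\Df(C)$ factors through $\tau^{\ge-n}Y$ for large $n$. So the maps $\tau^{<-n}Y\to Y$ are cofinal among the maps with cone in $\Df(C)$. Hence the right side is the morphism complex in the Verdier quotient. The image generates by definition.
\end{proof}

\begin{theorem}\label{thm:rab}
Up to idempotent completion, there are equivalences
\[
\mathcal{RW}(\bar X)\simeq\W(\bar X)/\mathcal F(\bar X)\simeq\Dp(\GS^\circ)/\Df(\GS^\circ)\simeq\underline{\on{Fuk}}(\bS,\mathcal C_I),
\]
where the last term is the stable category of the Frobenius exact category $\on{Fuk}(\bS,\mathcal C_I)$.
\end{theorem}

\begin{proof}
By (C4), the quotient $\GS^\circ$ is Morita equivalent to a smooth connective dg algebra with finite dimensional $H^0$. Theorem \ref{thm:wrapped}, \cite{GGV} and Lemma \ref{lem:efimov} identify the first term with the third. Theorem \ref{thm:compact} identifies the second with the third.

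The stable category of the Higgs category of $\GS$ is the cluster category of $\GS^\circ$ \cite{Wu23}. The last equivalence thus follows from (C4).
\end{proof}

\end{document}
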